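\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[The critical exponent for boundary blow--up]{The critical exponent for boundary blow--up in reaction--diffusion equations with nonlinear dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat equation, dynamical boundary conditions, blow--up set, blow--up rate}

\begin{abstract}
We study where and how fast solutions of
$$
\begin{cases}
u_t-\Delta u=|u|^{p-2}u &\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\Gamma_0,\\
\partial_\nu u=-|u_t|^{m-2}u_t&\text{on }(0,T)\times\Gamma_1
\end{cases}
$$
blow up. Here $\Omega\subset\R^n$ is any bounded regular domain, $\partial\Omega=\Gamma_0\cup\Gamma_1$, $2<p<2^*$, $m>1$, and solutions may change sign. We show that $m_c=(3p-2)/(2p-2)$ is a critical exponent. If $m>m_c$, and in particular for the linear dynamical condition, no solution blows up on the boundary. If $m<m_c$, there are solutions which blow up only on the boundary, near any prescribed interior point of $\Gamma_1$. For every $m>1$ blow--up occurs at the ODE rate and global solutions are bounded, with constants independent of $m$.
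\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=|u|^{p-2}u &\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\Gamma_0,\\
\partial_\nu u=-Q(u_t)&\text{on }(0,T)\times\Gamma_1,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\qquad Q(v)=|v|^{m-2}v.
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded domain of class $C^3$ with outer normal $\nu$, and $\Gamma_0,\Gamma_1$ is a measurable partition of $\partial\Omega$; either part may be empty. We assume
$$
m>1,\qquad 2<p<2^*,\qquad u_0\in H^1_{\Gamma_0}(\Omega)\cap L^\infty(\Omega),
$$
where $H^1_{\Gamma_0}(\Omega)=\{v\in H^1(\Omega):v_{|\Gamma_0}=0\}$, and $2^*=2n/(n-2)$ if $n\ge3$, $2^*=\infty$ otherwise. We set
$$
a=\frac1{p-2},\qquad \beta=2a,\qquad \kappa=a^a,
$$
so that $\kappa(T-t)^{-a}$ solves $y'=y^{p-1}$. Blow--up is said to be of type I when $(T-t)^a\|u(t)\|_\infty$ stays bounded.

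When $\Gamma_1=\emptyset$ we have the Dirichlet problem. In convex domains the type I estimate is due to Friedman and McLeod \cite{FM} for positive solutions increasing in time, to Giga and Kohn \cite{GK87} for positive solutions or small $p$, and to Giga, Matsui and Sasayama \cite{GMS} in general. Convexity was removed by Quittner \cite{Q21} for positive solutions, and recently by Miura, Takahashi and Zhanpeisov \cite{MTZ} for all solutions. Absence of boundary blow--up in convex domains goes back to \cite{FM,GK89}, and a priori bounds for global solutions were proved in \cite{Q99}. See \cite{QS} for a general account.

When $m=2$ the dynamical condition is linear. Blow--up of positive solutions was studied by von Below and Pincet Mailly \cite{BP}; see also \cite{BPR,PR}. There the upper bound for the rate comes from the method of \cite{FM}, hence from monotonicity in time, and blow--up points are analyzed in one space dimension.

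For general $m$, problem \eqref{P} was studied by Fiscella and Vitillaro \cite{FV}, who related it to a reacting body whose wall is cooled by a controlled refrigerator. They proved well--posedness for $p\le1+2^*/2$, and blow--up from the unstable set of the potential well for $m$ below a bound depending on $p$ and $n$. We know of no result on the rate or on the location of the singularity for $m\ne2$, nor of one for sign--changing solutions when $m=2$. The basic question is whether the boundary dissipation, which does not prevent the explosion, can keep it away from the wall.

Problem \eqref{P} has a unique maximal solution which is bounded on compact subintervals of its existence interval $[0,T)$; see Lemma~\ref{exist}. If $T<\infty$, then
\begin{equation}\label{lower}
\|u(t)\|_\infty\ge\kappa(T-t)^{-a}.
\end{equation}
In this case the \emph{blow--up set} $\B$ consists of the points of $\overline\Omega$ having no neighborhood in which $u$ stays bounded up to time $T$. It is compact and nonempty. We write
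$$
e(u)=\tfrac12|\nabla u|^2-\tfrac1p|u|^p,\qquad J(u)=\int_\Omega e(u).
$$
Our first result says that no dissipation, however strong, alters the rate \eqref{lower}.

\begin{thm}\label{rate}{\bf (Blow--up rate and a priori bounds)}
For every $m>1$,
\begin{equation}\label{typeI}
\|u(t)\|_\infty\le C\big(1+\|u_0\|_\infty+(T-t)^{-a}\big),\qquad 0\le t<T,
\end{equation}
where the last term is zero if $T=\infty$. The constant $C$ depends only on $\Omega$, $p$ and an upper bound for $\|\nabla u_0\|_2$. If $T<\infty$, then $J(u(t))\to-\infty$ as $t\to T$.
\end{thm}

\begin{rem}
By the last assertion, when $p\le1+2^*/2$ the time $T$ equals the $H^1$ existence time of \cite{FV}. Our results thus apply to the blowing--up solutions found there, whenever their data are bounded.
\end{rem}

The location of the singularity, on the other hand, does depend on $m$. The rescaled function $\lambda^\beta u(\lambda^2t,\lambda x)$ solves the same equation, with $Q$ multiplied by $\lambda^{\beta+1-(\beta+2)(m-1)}$. This power vanishes at
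$$
m_c=\frac{3p-2}{2(p-1)}\in\Big(\frac32,2\Big).
$$
The next two theorems, which are the main results of the paper, show that $m_c$ is the threshold for boundary blow--up in every domain.

\begin{thm}\label{inside}{\bf (No boundary blow--up)}
If $m>m_c$ and $T<\infty$, then $\B$ is a compact subset of $\Omega$.
\end{thm}

\begin{thm}\label{wall}{\bf (Boundary blow--up)}
Let $m<m_c$, let $x_0$ be an interior point of $\Gamma_1$ relative to $\partial\Omega$, and let $\eps>0$. There is a nonnegative $u_0\in C^2(\overline\Omega)\cap H^1_{\Gamma_0}(\Omega)$ such that $T<\infty$ and $\B\subset\Gamma_1\cap B(x_0,\eps)$.
\end{thm}

\begin{rem}
Since $m_c<2$, Theorem~\ref{inside} covers the linear condition $u_t+\partial_\nu u=0$ for all subcritical $p$. At $m=m_c$ Theorem~\ref{rate} applies, but we do not decide whether boundary blow--up can occur.
\end{rem}

The methods used for the Dirichlet problem meet an obstacle here. The derivative of the Giga--Kohn energy contains an unsigned boundary integral of $Q(u_t)\,x\cdot\nabla u$. For $m>m_c$ rescaling makes $Q$ dominant, and leads to a half--space problem whose boundary values are frozen but need not vanish. We avoid boundary integrals altogether by means of the following inequality, in which \emph{no boundary condition} is imposed.

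\begin{thm}\label{coer}{\bf (An auxiliary coercivity inequality)}
There are $\eps_0,c,C>0$, depending only on $\Omega$ and $p$, with the following property. Let $0<\delta\le\eps_0$, and let $\psi\in C^1(\overline\Omega)$ be positive with $\delta|\nabla\psi|\le\eps_0\psi$. If $u\in H^1(\Omega)\cap L^\infty(\Omega)$ and $h:=\Delta u+|u|^{p-2}u\in L^2(\Omega)$, then
$$
c\int_\Omega(|\nabla u|^2+|u|^p)\psi\le\int_\Omega e(u)\psi+C\int_\Omega(\delta^2h^2+\delta^{-\beta p})\psi .
$$
\end{thm}

Its proof combines a Rellich--Pohozaev multiplier vanishing on $\partial\Omega$ with a truncation of $u$ at the height $\operatorname{dist}(x,\partial\Omega)^{-\beta}$. Theorem~\ref{rate} then follows from local energy estimates with shrinking weights, an idea which originates in \cite{GK87}. Theorems~\ref{inside} and~\ref{wall} also use the Liouville theorem of Merle and Zaag \cite{MZ}. For Theorem~\ref{wall} we show that an inward slope, however small initially, survives the boundary flux and makes an interior blow--up point impossible.

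Section~\ref{s2} contains a comparison principle, the local theory and the proof of Theorem~\ref{coer}. Theorem~\ref{rate} is proved in Section~\ref{s3}, and Theorems~\ref{inside} and~\ref{wall} in Section~\ref{s4}. Section~\ref{s5} treats other boundary laws.

\section{Notation and preliminaries}\label{s2}

Space integrals are over $\Omega$ unless otherwise indicated, $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$, and $m'=m/(m-1)$. We shall use
$$
\beta p=2\beta+2,\qquad 1+1/\beta=p/2,\qquad a(p-1)=a+1,\qquad \gamma:=\beta p-n>0 .
$$
The last inequality is equivalent to $p<2^*$. We fix $d\in C^3(\overline\Omega)$ with $0<d\le\operatorname{dist}(\cdot,\partial\Omega)$ in $\Omega$ and $|\nabla d|\le1$, which equals the distance to $\partial\Omega$ on $\{d\le d_0\}$. Here $d_0\in(0,1]$ is so small that $d_0\|\Delta d\|_\infty\le1/2$. Let $X=\{\varphi\in H^1_{\Gamma_0}(\Omega):\varphi_{|\Gamma_1}\in L^m(\Gamma_1)\}$.

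\begin{definition}
Consider \eqref{P} with a reaction term $f(u)$. As in \cite{FV}, a \emph{weak solution} on $[0,t_1]$ is a function $u\in L^\infty(0,t_1;H^1_{\Gamma_0}(\Omega))$ with $u(0)=u_0$ and $u_t\in L^2((0,t_1)\times\Omega)$, whose trace has a time derivative in $L^m((0,t_1)\times\partial\Omega)$, and such that for a.e.\ $t$
\begin{equation}\label{weak}
(u_t,\varphi)+(\nabla u,\nabla\varphi)+\int_{\Gamma_1}Q(u_t)\varphi=(f(u),\varphi)\qquad\text{for all }\varphi\in X.
\end{equation}
\end{definition}

If $f$ is globally Lipschitz and $f(0)=0$, then by \cite[Theorems 7, 8 and 11]{FV} there is a unique weak solution. It is global, belongs to $C([0,\infty);H^1_{\Gamma_0}(\Omega))$, and satisfies
\begin{equation}\label{energy}
\tfrac12\|\nabla u\|_2^2\Big|_s^t+\int_s^t\big(\|u_t\|_2^2+\|u_t\|^m_{L^m(\Gamma_1)}\big)=\int_s^t(f(u),u_t).
\end{equation}
The next definition is a weak form of the inequality $w_t\,\partial_\nu w\le0$ on $\partial\Omega$.

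\begin{definition}\label{diss}
Let $g\in L^2((t_0,t_1)\times\Omega)$. A distributional solution
$$w\in C([t_0,t_1];H^1(\Omega))\cap H^1_{\rm loc}((t_0,t_1);H^1(\Omega))$$
of $w_t-\Delta w=g$ is \emph{dissipative} if, for a.e.\ $t$, one has $(\nabla w,\nabla\varphi)+(w_t-g,\varphi)\le0$ for all $\varphi\in H^1(\Omega)$ such that $0\le\varphi\le w_t^+$ or $-w_t^-\le\varphi\le0$.
\end{definition}

\begin{lem}\label{reg}
Let $f$ be globally Lipschitz with $f(0)=0$. Then weak solutions, and differences of two weak solutions, are dissipative.
\end{lem}

\begin{proof}
We obtain the time regularity from convexity of the Dirichlet integral, in the spirit of \cite{MT}. Put $\Psi=\frac12\|u_t\|_2^2+\frac1{m'}\|u_t\|^m_{L^m(\Gamma_1)}$ and $v=u(t+\tau)-u(t)\in X$. By \eqref{energy}, \eqref{weak} with $\varphi=v$, and Young's inequality, for a.e.\ $t$
\begin{align*}
\tfrac12\|\nabla v\|_2^2&=\tfrac12\|\nabla u\|_2^2\Big|_t^{t+\tau}-(\nabla u(t),\nabla v)\\
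&\le\int_t^{t+\tau}\big[\Psi(t)-\Psi(s)+\big(f(u(s))-f(u(t)),u_t(s)\big)\big]\,ds .
\end{align*}
The terms containing $f$ contribute at most $C\tau\int_t^{t+\tau}\|u_t\|_2^2$. Multiply by $0\le\eta\in C_c^\infty(0,\infty)$ and integrate in $t$. Since $\Psi\in L^1_{\rm loc}$ and $\eta$ is Lipschitz, the right--hand side is $O(\tau^2)$. Hence $u\in H^1_{\rm loc}((0,\infty);H^1_{\Gamma_0}(\Omega))$.

If $w$ is a solution or a difference of solutions, the functions $\varphi$ in Definition~\ref{diss} belong to $X$, because the inequalities pass to the traces. The boundary term coming from \eqref{weak} has the required sign since $Q$ is increasing and $Q(0)=0$.
\end{proof}

\begin{lem}\label{comp}
Let $w$ be a dissipative solution of $w_t-\Delta w=g$ on $[t_0,t_1]$. Let $W\in C^2([t_0,t_1]\times\overline\Omega)$ satisfy, for some $L\ge0$,
$$
W_t\ge0,\qquad w(t_0)\le W(t_0),\qquad g-(W_t-\Delta W)\le L|w-W| .
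$$
If $\partial_\nu W\ge0$ on $\partial\Omega$, then $w\le W$. When $w=\pm u$, with $u$ as in Lemma~\ref{reg}, it suffices that $\partial_\nu W\ge-W_t^{m-1}$.
\end{lem}

\begin{proof}
Put $v=w-W$. For a.e.\ $t$,
\begin{equation}\label{sub}
(\nabla v,\nabla\varphi)+(v_t,\varphi)\le L(|v|,\varphi)\qquad\text{if }\varphi\in H^1(\Omega),\ 0\le\varphi\le v_t^+ .
\end{equation}
Indeed $\varphi\le w_t^+$, so Definition~\ref{diss} and Green's formula apply. In the second case we use \eqref{weak} instead, noting that $Q(w_t)\ge W_t^{m-1}$ on $\Gamma_1\cap\{\varphi>0\}$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $H^1(\Omega)$, and let $\mu=L+1$, $\omega=e^{-\mu t}v$. Let $-y$ be the projection of $\omega(t)$ on the cone of nonpositive functions, and put $Z=\omega+y$. Then $y\ge0$, $\langle Z,y\rangle=0$, and $\langle Z,\varphi\rangle\ge0$ for all $\varphi\ge0$. Taking $\varphi=Z^-$ gives $Z\ge0$, that is, $\omega\ge-y$. Since $\|Z\|$ is the distance of $\omega$ from the cone,
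$$
\frac12\frac d{dt}\|Z\|^2=\langle Z,\omega_t\rangle\le\langle Z,z\rangle,\qquad z:=\omega_t^+ .
$$
We split $z$ as in the proof of the Lewy--Stampacchia inequality. For $0<\eps\le1/(2\mu)$ let $z_\eps=(z-y/\eps)^+$. As $0\le z-z_\eps\le y/\eps$, we have $\langle Z,z-z_\eps\rangle=0$. Moreover
$$
\langle y,z_\eps\rangle=\eps\langle z-z_\eps,z_\eps\rangle\le\eps\|z\|^2/4 .
$$
On $\{z_\eps>0\}$ we have $\omega_t=z$, $\omega^-\le y<\eps z$, and $z_\eps\le z-\mu y\le\omega_t+\mu\omega=e^{-\mu t}v_t$. Thus $e^{\mu t}z_\eps$ is admissible in \eqref{sub}, which yields
$$
\langle\omega,z_\eps\rangle\le\int(2L\omega^--z)z_\eps\le0 .
$$
Therefore $\langle Z,z\rangle\le\eps\|z\|^2/4$. Letting $\eps\to0$, we see that $\|Z\|$ is nonincreasing. It vanishes at $t_0$, so $v\le0$.
\end{proof}

\begin{lem}\label{layer}
Let $w$ be a bounded dissipative solution of $w_t-\Delta w=g$ on $[t_0,t_1]$, with $g$ bounded.
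\begin{enumerate}
\item[(i)] If $|g|\le L|w|$, then $\|w(t)\|_\infty\le e^{L(t-t_0)}\|w(t_0)\|_\infty$.
\item[(ii)] If $0<\delta\le d_0$, then, all suprema being taken over $t\in[t_0,t_1]$,
$$
\sup|w|\le\max\Big\{\|w(t_0)\|_\infty,\ \sup_{d\ge\delta}|w|\Big\}+3\delta^2\sup|g| .
$$
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{comp} to $\pm w$. For (i) take $W=e^{L(t-t_0)}\|w(t_0)\|_\infty$. For (ii) let $M$ be the maximum in the statement and $G=\sup|g|$. Choose $\zeta\in C^2([0,\infty);[0,2])$, equal to $s^2$ on $[0,1]$ and constant on $[2,\infty)$. Take $W=M+\delta^2G(3-\zeta(d/\delta))$, so that $\partial_\nu W=0$. In $\{d<\delta\}$ we have $-\Delta W=G(2+2d\Delta d)\ge G$. Elsewhere $W-|w|\ge\delta^2G$ and $|g|+|\Delta W|\le CG$, so $L=C\delta^{-2}$ is suitable.
\end{proof}

\begin{lem}\label{exist}
Problem \eqref{P} has a unique maximal weak solution bounded on compact subintervals of $[0,T)$. It is dissipative on these subintervals, and nonnegative if $u_0\ge0$. If $W'=W^{p-1}$ and $W(t_0)\ge\|u(t_0)\|_\infty$, then $u$ exists and $|u|\le W$ for $t\ge t_0$, as long as $W$ is finite. In particular \eqref{lower} holds if $T<\infty$.
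\end{lem}

\begin{proof}
Replace the reaction term by $f_N(u)=\min\{|u|,N\}^{p-2}u$. Since $f_N$ is Lipschitz and $f_N(W)\le W^{p-1}$, Lemma~\ref{comp} bounds the resulting solution by $W$. On an interval where $W\le N$ it therefore solves \eqref{P}. Conversely, a bounded solution of \eqref{P} solves the truncated problem for large $N$. This gives uniqueness and dissipativity, and the solution is continued in the usual way. For the sign, compare $-u$ with $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{coer}]
Put $D=|\nabla u|^2+|u|^p$ and $u_d=\nabla d\cdot\nabla u$, and let $\eps_0\le d_0$. We denote by $\N$ any quantity which, for every $\eta>0$, is bounded in absolute value by
$$
\eta\int D\psi+C_\eta\int(\delta^2h^2+\delta^{-\beta p})\psi,
$$
with $C_\eta$ independent of $u,\psi,\delta$. By Young's inequality, the integrals against $\psi$ of
$$
|u||h|,\qquad\delta|h||\nabla u|,\qquad\delta^{-1}|u||\nabla u|,\qquad\delta^{-1}|u|^{1+p/2}
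$$
are of this kind.

\emph{Step 1.} Let $\omega\in C^1(\overline\Omega)$ satisfy $0\le\omega\le2\psi$ and $\delta|\nabla\omega|\le C\psi$. We claim that
\begin{equation}\label{step1}
\int e(u)\omega\ge c_1\int D\omega-C_1\int_{d<\delta}u_d^2\,\omega-\N,
\end{equation}
where $c_1\in(0,1)$ and $C_1>0$ depend only on $p$.

Let $k=\min\{d,\delta\}^{-\beta}$, $v=\min\{|u|,k\}$ and $G=u-v\operatorname{sgn}u$. Since $u$ is bounded, $G$ has compact support in $\Omega$. We have $\nabla G=\nabla u-\operatorname{sgn}u\,\nabla k$ on $\{|u|>k\}$ and $\nabla G=0$ elsewhere. Also $\nabla k=-\beta k^{p/2}\nabla d$ on $\{d<\delta\}$ and $\nabla k=0$ elsewhere. Testing the definition of $h$ with $G\omega$, we get
\begin{equation}\label{trunc}
\int(|u|^p-|u|^{p-1}v)\omega\le\int|\nabla u|^2\omega+\beta\int_{d<\delta}|u|^{p/2}|u_d|\omega+\N .
\end{equation}
To estimate $v$, introduce the $C^1$ function $\Theta(y,s)=\int_0^y\min\{|s|,\tau^{-\beta}\}^p\,d\tau$. It satisfies
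$$
\Theta(0,s)=0,\qquad 0\le\Theta\le C|s|^{1+p/2},\qquad|\Theta_s|\le p|s|^{p/2}.
$$
Let $\zeta$ be a cutoff equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The field $\zeta(d/\delta)\Theta(d,u)\omega\nabla d$ vanishes on $\partial\Omega$, so its divergence has zero integral. Since $\Theta_y(d,u)=v^p$ for $d<\delta$, while $v^p\le C\delta^{-\beta p}$ for $d\ge\delta/2$, we obtain
$$
\int v^p\omega\le p\int_{d<\delta}|u|^{p/2}|u_d|\omega+\N .
$$
Together with \eqref{trunc} and Young's inequality, this gives for each $\eta\in(0,1)$
$$
(1-\eta)\int|u|^p\omega\le\int|\nabla u|^2\omega+C(\eta,p)\int_{d<\delta}u_d^2\,\omega+\N .
$$
Multiply by some $\theta\in(1/p,1/2)$, and choose $\eta$ with $\theta(1-\eta)>1/p$. Then \eqref{step1} follows.

\emph{Step 2.} If $Y\in C^1(\overline\Omega;\R^n)$ vanishes on $\partial\Omega$, then
\begin{equation}\label{rellich}
\int e(u)\operatorname{div}Y=\int\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju+\int h\,Y\cdot\nabla u .
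\end{equation}
For compactly supported Lipschitz fields this is the Rellich--Pohozaev identity, valid because $u\in H^2_{\rm loc}(\Omega)$. In general apply it to $\min\{1,(jd-1)^+\}Y$. The derivatives of these fields are uniformly bounded and converge pointwise as $j\to\infty$.

Let $\vartheta=C_1/(1+C_1)$. Fix $g\in C_c^\infty([0,\infty))$ with $g(s)=\vartheta s$ on $[0,1]$ and $-c_1/2\le g'\le\vartheta$. Take $Y=\delta g(d/\delta)\psi\nabla d$. Writing $g'$ for $g'(d/\delta)$, we deduce from \eqref{rellich} that
$$
\int e(u)g'\psi\ge\int g'u_d^2\psi-C\eps_0\int D\psi-\N .
$$
Add \eqref{step1} with $\omega=(1-g')\psi$. On $\{d<\delta\}$ the terms containing $u_d^2$ cancel, by the choice of $\vartheta$. Where $g'<0$ we have $\omega\ge\psi$, hence $g'u_d^2\psi\ge-\frac{c_1}2D\omega$. Since $\omega\ge(1-\vartheta)\psi$ everywhere,
$$
\int e(u)\psi\ge\Big(\frac{c_1}2(1-\vartheta)-C\eps_0\Big)\int D\psi-\N .
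$$
It remains to take $\eps_0$, and the number $\eta$ in the definition of $\N$, small.
\end{proof}

\section{Proof of Theorem~\ref{rate}}\label{s3}

We put $\Lambda_0=\|\nabla u_0\|_2^2$. If $T\le1$ and $u_0$ is Lipschitz, everything in this section also holds with $\Lambda_0=T^{\beta+1}\|\nabla u_0\|_\infty^2$. This variant is needed in Section~\ref{s4}.

\begin{lem}\label{morrey}
There is $C=C(\Omega,p)$ such that
$$
\int_{t_1-\rho^2}^{t_1}\int_{\Omega\cap B(x^*,\rho)}\big(u_t^2+\rho^{-2}|u|^p\big)\le C(1+\Lambda_0)\rho^{-\gamma}
$$
whenever $x^*\in\overline\Omega$, $0<\rho\le1/2$ and $\rho^2\le t_1<T-\rho^2$.
\end{lem}

\begin{proof}
Let $\tau=t_1+\rho^2$, and $r=\sqrt{\tau-t}$ for $\max\{0,\tau-1\}\le t<\tau$. For $\eps\in[0,1]$ and $k\in\{\gamma/2,\ \beta p+2\}$ put
$$
z=\frac{\eps^2|x-x^*|^2}{r^2},\quad\Phi=(1+z)^{-n},\quad\phi=r^k\Phi,\quad\psi=-\phi_t=\frac\phi{r^2}\Big(\frac k2+\frac{nz}{1+z}\Big).
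$$
Then $\frac k2\phi\le r^2\psi\le C\phi$, $r|\nabla\psi|\le C\psi$ and $r|\nabla\phi|\le n\eps\phi$, with $C$ independent of $\eps$. Taking $\varphi=\pm\phi u_t^\pm$ in Definition~\ref{diss} and adding, we find
$$
\frac d{dt}\int e(u)\phi+\int u_t^2\phi\le-\int u_t\nabla u\cdot\nabla\phi-\int e(u)\psi .
$$
We estimate the last term by Theorem~\ref{coer}, with $h=u_t$ and $\delta=\eps_1r$. Here $\eps_1$ is fixed so small that the theorem applies and that its error term $C\delta^2u_t^2\psi$ is at most $u_t^2\phi/4$. Moreover
$$
|u_t\nabla u\cdot\nabla\phi|\le\tfrac14u_t^2\phi+n^2\eps^2r^{-2}|\nabla u|^2\phi .
$$
Hence there is $\eps_2=\eps_2(\Omega,p)>0$ such that, for $0\le\eps\le\eps_2$,
\begin{equation}\label{local}
\frac d{dt}\int e(u)\phi+c\int\big(u_t^2+r^{-2}(|\nabla u|^2+|u|^p)\big)\phi\le Cr^{k-\beta p-2}\int\Phi .
\end{equation}
Note that $\int e(u)\phi\to0$ as $t\to\tau$, because $\tau<T$.

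If $\tau\le1$, let $t_0=0$. If $\tau>1$, integrate \eqref{local} over $(\tau-1,\tau)$ with $\eps=0$ and $k=\beta p+2$. Since $J(u(\tau-1))\le J(u_0)$, we find $t_0\in(\tau-1,\tau-1/2)$ with $\|\nabla u(t_0)\|_2^2\le C(1+\Lambda_0)$.

From now on $\eps=\eps_2$, so that $\int\Phi\le Cr^n$. Put $E(t)=\int e(u)\Phi$. In both cases, and for either choice of $\Lambda_0$, we have $t_0\le t_1-\rho^2$ and $r(t_0)^\gamma E(t_0)\le C(1+\Lambda_0)$. Integrating \eqref{local} with $k=\gamma/2$, and using $\gamma>0$, we get
$$
r^{\gamma/2}E(t)\le r(t_0)^{\gamma/2}E(t_0)+Cr^{-\gamma/2},\qquad t_0\le t<\tau .
$$
Thus $E(t)\le C(1+\Lambda_0)r^{-\gamma}$. Finally integrate \eqref{local} with $k=\beta p+2$ over $(t_1-\rho^2,\tau)$. The integral of its second term is then at most $C(1+\Lambda_0)\rho^{n+2}$. On the cylinder in the statement $\rho^2\le r^2\le2\rho^2$ and $\phi\ge c\rho^{\beta p+2}$, and the lemma follows.
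\end{proof}

The next lemma shows that large values cannot be confined to a thin boundary layer.

\begin{lem}\label{conc}
There are $K_0,c_*,\eta_*>0$, depending only on $\Omega$ and $p$, such that the following holds. Let $t_1<T$, $M=\sup_{[0,t_1]}\|u(t)\|_\infty$ and $\lambda=M^{-1/\beta}$. Suppose that $M\ge K(1+\|u_0\|_\infty)$ with $K\ge K_0$. Then there are $t^*\in[c_*K^{p-2}\lambda^2,t_1]$ and a ball $B(x^*,\lambda/3)\subset\Omega$ such that
$$
U(s,y)=\lambda^\beta u(t^*+\lambda^2s,x^*+\lambda y)\quad\text{satisfies}\quad\|U(0)\|_{L^2(B_{1/3})}\ge\eta_* .
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{layer}(ii) with $\delta=\lambda/3$. As $3\delta^2M^{p-1}=M/3$, there is a point $(t^*,x^*)$ with $t^*\le t_1$, $d(x^*)\ge\lambda/3$ and $|u(t^*,x^*)|\ge M/2$. By Lemma~\ref{exist}, $|u|\le2M/K<M/2$ for $t\le c_*(M/K)^{2-p}$, so $t^*\ge c_*K^{p-2}\lambda^2$. Hence $|U|\le1$ and $|U_s-\Delta U|\le1$ in $(-1,0]\times B_{1/3}$, while $|U(0,0)|\ge1/2$. The interior gradient estimate for the heat equation completes the proof.
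\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{rate}]
Suppose that $M\ge K(1+\|u_0\|_\infty+(T-t_1)^{-a})$ for some $t_1$, and use the notation of Lemma~\ref{conc}. Then $T-t^*\ge K^{p-2}\lambda^2$ and $\lambda\le K^{-1/\beta}$. Given $R_2\ge R_1\ge1$, for $K$ large we may apply Lemma~\ref{morrey} at $(t^*,x^*)$ with $\rho=R_1\lambda$ and with $\rho=R_2\lambda$. With $\Lambda=C(1+\Lambda_0)$, this gives
$$
\int_{-R_1^2}^0\int_{B_{1/3}}|U|^p\le\Lambda R_1^{2-\gamma},\qquad\int_{-R_2^2}^0\int_{B_{1/3}}U_s^2\le\Lambda R_2^{-\gamma}.
$$
So $\|U(s)\|^p_{L^p(B_{1/3})}\le\Lambda R_1^{-\gamma}$ for some $s\in(-R_1^2,0)$, and consequently
$$
\eta_*\le C(\Lambda R_1^{-\gamma})^{1/p}+R_1(\Lambda R_2^{-\gamma})^{1/2}.
$$
This is false if first $R_1$ and then $R_2$ is chosen large. Hence $K$ is bounded in terms of $\Omega$, $p$ and $\Lambda_0$, which is \eqref{typeI}.

Now let $T<\infty$, and suppose that the nonincreasing function $J(u(t))$ is bounded below. Then $I=\int_0^T\|u_t\|_2^2<\infty$. Apply Lemma~\ref{conc} with $t_1\to T$, so that $\lambda\to0$ and $K\to\infty$. For fixed $R$, estimate \eqref{typeI} gives $|U(-R^2,\cdot)|\le C(\lambda^\beta+R^{-\beta})$. Also $\|U(0)-U(-R^2)\|^2_{L^2(B_{1/3})}\le R^2\lambda^\gamma I$. In the limit $\eta_*\le CR^{-\beta}$ for every $R$, a contradiction.
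\end{proof}

\section{Proofs of Theorems~\ref{inside} and \ref{wall}}\label{s4}

In this section $T<\infty$ and $r=\sqrt{T-t}$. By Theorem~\ref{rate},
\begin{equation}\label{K}
|u|\le Kr^{-\beta}\qquad\text{in }[0,T)\times\Omega
\end{equation}
for some $K$. We use the following result of Merle and Zaag \cite{MZ}.
\begin{quote}
(MZ) \emph{If $2<p<2^*$ and $U$ solves $U_s-\Delta U=|U|^{p-2}U$ in $(-\infty,0)\times\R^n$ with $|U|\le K|s|^{-a}$, then $U$ does not depend on the space variable.}
\end{quote}
We also need a version of the nondegeneracy of blow--up of \cite{GK89}. We prove it with barriers, so that it holds up to the boundary for every $m$.

\begin{lem}\label{nondeg}
There are $\eps_*,R_*>0$, depending only on $\Omega$, $p$ and the constant $K$ in \eqref{K}, with the following property. Let $x^*\in\overline\Omega$, $t_0\in[0,T)$ and $r_0=\sqrt{T-t_0}$. If $|u(t_0)|\le\eps_*r_0^{-\beta}$ in $\Omega\cap B(x^*,R_*r_0)$, then $x^*\notin\B$.
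\end{lem}

\begin{proof}
Let $\varrho=|x-x^*|e^{-kd}$. The exterior ball condition gives $(x-x^*)\cdot\nu\ge-C|x-x^*|^2$ on $\partial\Omega$, so $\partial_\nu\varrho\ge0$ for a suitable $k=k(\Omega)$. Also $c|x-x^*|\le\varrho\le|x-x^*|$, $|\nabla\varrho|\le C$ and $|\Delta\varrho|\le C/\varrho$.

Put $\alpha=1/(2p-2)<a$ and $\Lambda=K^{p-2}$, and fix an integer $N\ge8\Lambda+3$. For $t\ge t_0$ define
$$
W=A(t)(H+\xi^N),\qquad\xi=(\varrho-r_0)^+/r,\qquad A=\eps_*r_0^{2\alpha-\beta}r^{-2\alpha}\le\eps_*r^{-\beta}.
$$
Then $W_t\ge0$ and $\partial_\nu W\ge0$. For $H\ge1$ large, depending only on $\Omega,p,N$,
$$
W_t-\Delta W\ge\frac A{r^2}\Big[\alpha H+\frac N2\xi^N-CN^2(\xi^{N-2}+\xi^{N-1})\Big]\ge\frac A{r^2}\Big[\frac\alpha2H+\frac N4\xi^N\Big].
$$
Let $\hat f(t,s)=\min\{|s|^{p-2},\Lambda r^{-2}\}s$. This function is Lipschitz in $s$, locally uniformly in $t<T$, and $\hat f(t,u)=|u|^{p-2}u$. If $\xi^N\ge H$, then $\hat f(t,W)\le2\Lambda Ar^{-2}\xi^N$. If $\xi^N\le H$, then $\hat f(t,W)\le2(2\eps_*H)^{p-2}HAr^{-2}$. Hence $W_t-\Delta W\ge\hat f(t,W)$ when $\eps_*$ is small. For $R_*$ large, the hypothesis and \eqref{K} give $|u(t_0)|\le W(t_0)$. By Lemma~\ref{comp}, $|u|\le W$. In particular $|u|^{p-1}\le C/r$ on $\{\varrho\le r_0\}$; from here on constants may depend on $r_0$.

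We finish with a barrier of a classical form (cf.\ \cite[Section 24]{QS}). Let $\zeta=(1-\varrho^2/r_0^2)^+$ and $z=T-t+\eta\zeta^3$. For $\eta>0$ small,
$$
(\partial_t-\Delta)z^{-a}=az^{-a-1}\Big[1+\Delta z-(a+1)\frac{|\nabla z|^2}z\Big]\ge\frac a2z^{-a-1}.
$$
On $\{\varrho\ge r_0\}$ we have $z=r^2$ and $|u|^{p-1}\le Cz^{-a-1}$. So, for $C'$ large, $\widetilde W=C'(z^{-a}+r_0-r)$ satisfies $\widetilde W_t-\Delta\widetilde W\ge|u|^{p-1}$ and the other hypotheses of Lemma~\ref{comp}. Thus $|u|\le\widetilde W$, and $\widetilde W$ is bounded near $x^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{inside}]
Let $\zeta(h)=1-[(1-h)^+]^3$, so that $\min\{h,1\}\le\zeta\le3h$. Given $\eps>0$ and $t_0<T$, consider for $t\ge t_0$
$$
W=\|u(t_0)\|_\infty+r^{-\beta}\big(\eps+K_1\zeta(d/r)\big).
$$
We have $W_t\ge0$. If $r\le d_0$, then, with $h=d/r$,
$$
W_t-\Delta W\ge K_1r^{-\beta-2}\big[a\zeta(h)+3(1-h)^+\big]\ge K_1\min\{a,3\}\,r^{-\beta-2}.
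$$
By \eqref{K} we can fix $K_1$, independently of $\eps$ and $t_0$, so that this is at least $|u|^{p-1}$. On $\partial\Omega$,
$$
\partial_\nu W=-3K_1r^{-\beta-1},\qquad W_t^{m-1}=(a\eps)^{m-1}r^{-(\beta+2)(m-1)} .
$$
Since $m>m_c$, we have $(\beta+2)(m-1)>\beta+1$. Hence $\partial_\nu W\ge-W_t^{m-1}$ if $t_0$ is close enough to $T$, and Lemma~\ref{comp} gives $|u|\le W$. As $\eps$ is arbitrary,
\begin{equation}\label{vanish}
r^\beta|u|\le3K_1d/r+o(1)\qquad\text{as }t\to T,\text{ uniformly in }\Omega .
\end{equation}

Let $x^*\in\partial\Omega$ and $U_\lambda(s,y)=\lambda^\beta u(T+\lambda^2s,x^*+\lambda y)$. As $\lambda\to0$ the rescaled domains converge to a half--space, say $\{y_n>0\}$. By \eqref{K} and interior estimates, a sequence of the $U_\lambda$ converges locally uniformly in $(-\infty,0)\times\{y_n>0\}$ to a solution $U$ with $|U|\le K|s|^{-a}$. By \eqref{vanish}, $|U|\le3K_1y_n|s|^{-a-1/2}$. The odd extension of $U$ is therefore a solution in $(-\infty,0)\times\R^n$, and (MZ) forces $U=0$. Using \eqref{vanish} again near the boundary, we see that along this sequence $U_\lambda(-1,\cdot)\to0$ uniformly in the part of $B_{R_*}$ where it is defined. Lemma~\ref{nondeg} gives $x^*\notin\B$.
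\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{wall}, and we put
$$
\sigma=\tfrac14\min\{1,\ \beta+1-(\beta+2)(m-1)\}>0 .
$$
Fix a small $\rho_*\le d_0/2$ with $\partial\Omega\cap B(x_0,2\rho_*)\subset\Gamma_1$, and let $\Omega_*=\Omega\cap B(x_0,\rho_*)$. Let $\pi(x)=x-d\nabla d$ be the projection on $\partial\Omega$. The function $q=d^2+|\pi(x)-x_0|^2$ is $C^2$ in $\overline{\Omega_*}$ and comparable to $|x-x_0|^2$. It satisfies $|\nabla q|\le C\sqrt q$ and $\nabla d\cdot\nabla q=2d$. For small $\rho>0$ we take
\begin{equation}\label{data}
u_0=\kappa\rho^{-\beta}\big[(1-\ell^2q/\rho^2)^+\big]^3,\qquad\ell=1/|\log\rho|,
\end{equation}
extended by zero outside $\Omega_*$. Then $u_0\in C^2(\overline\Omega)$ is supported in $B(x_0,C\rho/\ell)$, and
$$
\partial_\nu u_0=0,\qquad|\nabla u_0|\le C\ell\rho^{-\beta-1},\qquad|\Delta u_0|\le C\rho^{-\beta-2}.
$$
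All constants below are independent of $\rho$.

\begin{lem}\label{est}
For small $\rho$ we have $\rho^2\le T\le C\rho^2$ and $u\ge0$. Estimate \eqref{K} holds with $K$ independent of $\rho$, and $|u_t|\le Cr^{-\beta-2}$. For a.e.\ $t$ one can write $u(t)=u_1+u_2$, where in $\Omega_*$
\begin{equation}\label{split}
\begin{aligned}
|\nabla u_1|&\le Cr^{-\beta-1},&\qquad|\nabla d\cdot\nabla u_1|&\le Cr^{-\beta-1}(d/r)^{1/2},\\
|u_2|&\le Cr^{-\beta+4\sigma},&|\nabla u_2|&\le Cr^{-\beta+4\sigma}/\min\{d,r\}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{exist} gives $u\ge0$ and $T\ge\rho^2$. For the upper bound we use Kaplan's argument \cite{Ka}. Given $L$, for small $\rho$ there is a ball in $\Omega$ of radius $L\rho$ on which $u_0\ge\kappa\rho^{-\beta}/2$. The average $y(t)$ of $u(t)$ against the first Dirichlet eigenfunction of this ball satisfies $y'\ge y^{p-1}-C(L\rho)^{-2}y$. For $L$ large this yields $y'\ge y^{p-1}/2$, so $T\le C\rho^2$. Now $T^{\beta+1}\|\nabla u_0\|_\infty^2$ and $T^a\|u_0\|_\infty$ are bounded. Section~\ref{s3}, with the second choice of $\Lambda_0$, gives \eqref{K} with a uniform $K$.

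By Lemma~\ref{comp}, applied to $\pm u$ with $W=\pm u_0+C\rho^{-\beta-2}t$, we have $|u(\tau)-u_0|\le C\rho^{-\beta-2}\tau$ for $\tau\le T/2$. Fix $t_1\in[T/2,T)$, and let $r_1=\sqrt{T-t_1}$ and $0<\tau\le r_1^2/2$. The difference $w=u(\cdot+\tau)-u$ is dissipative on $[0,t_1]$, with $|g|\le Cr^{-2}|w|$. Lemma~\ref{layer}(i) gives $|w|\le C\rho^{-\beta-2}\tau$ on $[0,T/2]$. On $[T/2,t_1]$ apply Lemma~\ref{layer}(ii) with $\delta=\eps r_1$, where $\eps$ is fixed so that $3\delta^2\sup|g|\le\frac12\sup|w|$. Interior Schauder estimates and \eqref{K} give $|w|\le Cr_1^{-\beta-2}\tau$ on $[T/2,t_1]\times\{d\ge\delta\}$. Hence the same bound holds in $[T/2,t_1]\times\Omega$. Letting $\tau\to0$ we obtain $|u_t|\le Cr^{-\beta-2}$.

Consequently, for a.e.\ $t$, we have $|\Delta u|\le Cr^{-\beta-2}$ in $\Omega$ and $|Q(u_t)|\le Cr^{-\beta-1+4\sigma}$ on $\Gamma_1$. Let $u_2\in H^1(\Omega)$ solve
$$
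r^{-2}u_2-\Delta u_2=0\ \text{ in }\Omega,\qquad\partial_\nu u_2=-Q(u_t)\ \text{ on }\Gamma_1,\qquad\partial_\nu u_2=0\ \text{ on }\Gamma_0 .
$$
Comparison with $Cr^{-\beta+4\sigma}e^{-d/(2r)}$ bounds $u_2$, and interior estimates bound $\nabla u_2$. The function $u_1=u(t)-u_2$ satisfies $|u_1|+r^2|\Delta u_1|\le Cr^{-\beta}$, and $\partial_\nu u_1=0$ weakly on $\partial\Omega\cap B(x_0,2\rho_*)$. The local $W^{2,2n}$ estimates for the Neumann problem, on balls of radius $r$, bound $\nabla u_1$ by $Cr^{-\beta-1}$ and its $C^{1/2}$ seminorm by $Cr^{-\beta-3/2}$. Since $\nabla d\cdot\nabla u_1$ vanishes on the boundary near $x_0$, \eqref{split} follows.
\end{proof}

Lemma~\ref{nondeg} with $t_0=0$ now shows that
\begin{equation}\label{near}
\B\subset B(x_0,C\rho/\ell).
\end{equation}

\begin{lem}\label{flat}
Let $R,\eps>0$. If $\rho$ is small enough, then for all $x^*\in\B$ and all $t\in[0,T)$ we have $r^\beta u(t)\ge\kappa-\eps$ in $\Omega\cap B(x^*,Rr)$.
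\end{lem}

\begin{proof}
Suppose that this fails for $\rho_j\to0$, with solutions $u^j$, blow--up times $T_j$, blow--up points $x_j^*$ and times $t_j$. Put $r_j=\sqrt{T_j-t_j}$ and
$$
U_j(s,y)=r_j^\beta u^j(T_j+r_j^2s,x_j^*+r_jy),\qquad-T_j/r_j^2\le s<0 .
$$
Along a subsequence $-T_j/r_j^2\to s_0\in[-\infty,-1]$, and the rescaled domains converge to $\R^n$ or to a half--space. By \eqref{near} and Lemma~\ref{est}, on bounded sets away from $s=0$ the $U_j$ are uniformly Lipschitz in $s$, and are uniformly Lipschitz in $y$ up to an error tending to zero. So a subsequence converges uniformly on these sets, up to the boundary, to a solution $U$ with $0\le U\le K|s|^{-a}$. In the half--space case \eqref{split} shows that the normal derivative of $U$ vanishes on the boundary, and we extend $U$ by even reflection.

If $s_0=-\infty$, then $U=U(s)$ by (MZ). If $s_0>-\infty$, then $U(s_0,\cdot)$ is constant, because the rescaled data have gradients $O(\ell)$. Again $U=U(s)$, by uniqueness of bounded solutions of the Cauchy problem. Thus either $U=\kappa|s|^{-a}$, or $U$ is bounded near $s=0$. In the latter case $U(s_1)<\eps_*|s_1|^{-a}$ for some $s_1\in(-1,0)$, and Lemma~\ref{nondeg} gives $x_j^*\notin\B$ for large $j$, which is false. In the former case $U_j(-1,\cdot)\to\kappa$ uniformly on bounded sets, contrary to our assumption.
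\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{wall}]
In view of \eqref{near}, it suffices to prove that $\B\cap\Omega=\emptyset$ for the data \eqref{data} with $\rho$ small. Suppose that $x^*\in\B\cap\Omega$, and put
$$
\xi=\frac{x-x^*}r,\qquad h=\frac dr,\qquad v=\nabla d(x^*)\cdot\nabla u,\qquad b=(p-1)u^{p-2}.
$$
We work in the region
$$
\mathcal D=\{(t,x):0<t<T,\ x\in\Omega_*,\ h>r^{2\sigma}\}.
$$
There $u$ is positive and smooth, and $v$ is continuous in $\overline{\mathcal D}\cap\{t<T\}$. We have $\mathcal Lv:=v_t-\Delta v-bv=0$, with $0\le r^2b\le\Lambda:=(p-1)K^{p-2}$. By \eqref{split},
\begin{equation}\label{grad}
|\nabla u|\le Cr^{-\beta-1}\quad\text{in }\mathcal D .
\end{equation}
On the lateral boundary of $\mathcal D$,
\begin{equation}\label{lateral}
|v|\le Cr^{-\beta-1+\sigma}(1+|\xi|^2).
\end{equation}
Indeed, where $h=r^{2\sigma}$ we have $|\nabla d\cdot\nabla u|\le Cr^{-\beta-1+\sigma}$ by \eqref{split}, and $|\nabla d-\nabla d(x^*)|\le Cr|\xi|$. Where $|x-x_0|=\rho_*$ we have $|\xi|\ge\rho_*/(2r)$, and \eqref{grad} suffices.

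We shall show that $v\le\bar v$ in $\mathcal D$, where
$$
\bar v=r^{-\beta-1}\big(C_*r^\sigma\chi-r^\theta h\eta\big),\qquad\theta=\sigma/2,
$$
$$
\chi=(1+|\xi|^2)^N+1-e^{-Bh},\qquad\eta=\big[(1-|\xi|^2/R^2)^+\big]^3 .
$$
The constants $N,B,R,C_*$ are chosen in this order, and then $\rho$ is taken small. Recall that $r\le C\rho$. For a function $G(\xi,h)$ one computes
\begin{multline}\label{formula}
r^{k+2}\mathcal L(r^{-k}G)=\Big(\frac k2-r^2b\Big)G+\frac12(\xi\cdot\nabla_\xi G+hG_h)\\-\Delta_\xi G-G_{hh}-2\nabla d\cdot\nabla_\xi G_h-r\Delta d\,G_h .
\end{multline}

\emph{The positive term.} Fix $N\ge\Lambda+2$ and let $P=(1+|\xi|^2)^N$. Then $\frac12\xi\cdot\nabla P-\Delta P-\Lambda P\ge P-C_1$ for some $C_1>0$. By \eqref{formula}, for $B\ge1$ and $r$ small,
$$
S:=r^{\beta+3-\sigma}\mathcal L(r^{-\beta-1+\sigma}\chi)\ge P-C_1-\Lambda+\tfrac12B^2e^{-Bh}.
$$
We can therefore fix $R_0$ and $B$ so that $S\ge1$ whenever $|\xi|\ge R_0$ or $h\le1/B$. Everywhere $S\ge-C_1-\Lambda$.

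\emph{The negative term.} Since $(p-1)\kappa^{p-2}=a+1$, Lemma~\ref{flat} gives $r^2b\ge a+1-\theta/4$ for $|\xi|\le R$ and $\rho$ small. By Taylor's formula, $\xi\cdot\nabla d\le h+Cr|\xi|^2$. Put $y=1-|\xi|^2/R^2$. Formula \eqref{formula} with $k=\beta+1-\theta$ and $G=h\eta$ gives, for $|\xi|\le R$,
$$
r^{k+2}\mathcal L(r^{-k}h\eta)\le h\Big[-\frac\theta4y^3+\frac{3y^2}{R^2}\big(2n+4-|\xi|^2\big)\Big]+Cr\le-\frac\theta8h\eta+Cr,
$$
provided $R\ge2R_0$ is fixed large enough. For $|\xi|>R$ the left--hand side vanishes.

Adding the two contributions,
$$
r^{\beta+3}\mathcal L\bar v\ge C_*r^\sigma S+\tfrac\theta8r^\theta h\eta-Cr^{1+\theta}.
$$
Where $S\ge1$ the first term dominates the third, since $\sigma<1+\theta$. Elsewhere $|\xi|<R_0$ and $h>1/B$, so $h\eta\ge c>0$. There the second term dominates the other two, since $\theta<\sigma$. Thus, for any fixed $C_*\ge1$, we have $\mathcal L\bar v\ge0$ in $\mathcal D$ when $\rho$ is small.

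\emph{The parabolic boundary.} On the lateral boundary $h\eta\le r^{2\sigma}$, so \eqref{lateral} gives $v\le\bar v$ there for $C_*$ large. At $t=0$ we have $\rho\le r\le C\rho$. We differentiate \eqref{data}, using $\nabla d\cdot\nabla q=2d$, $|\nabla d-\nabla d(x^*)|\le Cr|\xi|$, and $|\nabla q|\le C\rho/\ell$ on the support of $u_0$. This gives
$$
r^{\beta+1}v\le-c\,\ell^2(\rho^\beta u_0)^{2/3}h+Cr|\xi| .
$$
For $|\xi|\le R$ we have $\rho^\beta u_0\ge c$ by Lemma~\ref{flat}. Since $r^\theta=o(\ell^2)$ as $\rho\to0$, it follows that $v\le\bar v$ at $t=0$.

The classical maximum principle now yields $v\le\bar v$ in $\mathcal D$. As $d(x^*)>0$, the point $(t,x^*)$ lies in $\mathcal D$ for $t$ near $T$, and
$$
r^{\beta+1}v(t,x^*)\le2C_*r^\sigma-d(x^*)\,r^{\theta-1}\to-\infty\qquad\text{as }t\to T .
$$
This contradicts \eqref{grad}.
\end{proof}

\section{More general results}\label{s5}

Only the growth of $Q$ at infinity determines the location of the singularity.

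\begin{thm}\label{general}
Let $Q\in C(\R)$ be increasing, with $Q(0)=0$ and
$$
c_Q|v|^{m-1}\le|Q(v)|\le C_Q(1+|v|^{m-1})
$$
for some $c_Q,C_Q>0$. Then Theorems~\ref{rate}, \ref{inside} and \ref{wall} hold for \eqref{P} with this $Q$.
\end{thm}

\begin{proof}
The results quoted from \cite{FV} cover such $Q$, the boundary term in \eqref{energy} being $\int_{\Gamma_1}Q(u_t)u_t$. The form of $Q$ was used at three further points.

In Lemma~\ref{reg}, replace $|v|^m/m'$ by $H(v)=Q(v)v-\int_0^vQ$. Young's inequality becomes $Q(v)w-Q(w)w\le H(v)-H(w)$, which holds because $Q$ is increasing. In the last assertion of Lemma~\ref{comp}, and in its application to Theorem~\ref{inside}, replace $W_t^{m-1}$ by $c_QW_t^{m-1}$. In Lemma~\ref{est}, the bound for $Q(u_t)$ follows from the upper bound on $Q$.
\end{proof}

\begin{rem}
The refrigeration model of \cite[Appendix A]{FV} leads to $Q(v)=v+|v|^{m-2}v$ with $m>2$. By Theorem~\ref{general}, an explosion in this model always has the rate of the pure reaction, and the temperature near the wall remains bounded.
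\end{rem}

\begin{rem}
Section~\ref{s3} uses the boundary condition only through Definition~\ref{diss}. Estimate \eqref{typeI} thus holds, with the same constant, for every dissipative solution of $u_t-\Delta u=|u|^{p-2}u$ which is bounded on compact time intervals. No monotonicity, growth or autonomy of the boundary law is required, only the inequality $u_t\,\partial_\nu u\le0$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BP} J. von Below and G. Pincet Mailly, \emph{Blow up for reaction diffusion equations under dynamical boundary conditions}, Comm. Partial Differential Equations \textbf{28} (2003), 223--247.
\bibitem{BPR} J. von Below, G. Pincet Mailly and J.-F. Rault, \emph{Growth order and blow up points for the parabolic Burgers' equation under dynamical boundary conditions}, Discrete Contin. Dyn. Syst. Ser. S \textbf{6} (2013), 825--836.
\bibitem{FV} A. Fiscella and E. Vitillaro, \emph{Local Hadamard well--posedness and blow--up for reaction--diffusion equations with non--linear dynamical boundary conditions}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 5015--5047. Theorems are numbered as in arXiv:1109.1935.
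\bibitem{FM} A. Friedman and B. McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. \textbf{34} (1985), 425--447.
\bibitem{GK87} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. \textbf{36} (1987), 1--40.
\bibitem{GK89} Y. Giga and R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. \textbf{42} (1989), 845--884.
\bibitem{GMS} Y. Giga, S. Matsui and S. Sasayama, \emph{On blow-up rate for sign-changing solutions in a convex domain}, Math. Methods Appl. Sci. \textbf{27} (2004), 1771--1782.
\bibitem{Ka} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.
\bibitem{MZ} F. Merle and H. Zaag, \emph{A Liouville theorem for vector-valued nonlinear heat equations and applications}, Math. Ann. \textbf{316} (2000), 103--137.
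\bibitem{MT} A. Mielke and F. Theil, \emph{On rate-independent hysteresis models}, NoDEA Nonlinear Differential Equations Appl. \textbf{11} (2004), 151--189.
\bibitem{MTZ} H. Miura, J. Takahashi and E. Zhanpeisov, \emph{Blow-up rate for the subcritical semilinear heat equation in non-convex domains}, arXiv:2510.17229.
\bibitem{PR} G. Pincet Mailly and J.-F. Rault, \emph{Nonlinear convection in reaction-diffusion equations under dynamical boundary conditions}, Electron. J. Differential Equations \textbf{2013}, No. 10, 1--14.
\bibitem{Q99} P. Quittner, \emph{A priori bounds for global solutions of a semilinear parabolic problem}, Acta Math. Univ. Comenian. \textbf{68} (1999), 195--203.
\bibitem{Q21} P. Quittner, \emph{Optimal Liouville theorems for superlinear parabolic problems}, Duke Math. J. \textbf{170} (2021), 1113--1136.
\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems. Blow-up, Global Existence and Steady States}, 2nd ed., Birkh\"auser, 2019.
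\end{thebibliography}
\end{document}
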